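\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A Blaschke theorem for random sequences]{A Blaschke Theorem for Random Sequences in the Unit Ball and the Polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a sequence in the unit ball of $\C^d$ with prescribed radii $r_1\le r_2\le\cdots$ and independent, uniformly distributed directions. We prove a dichotomy. If $\sum_n n^{1/d-1}(1-r_n)$ converges, then almost surely some nonzero bounded holomorphic function vanishes on $\Lambda$. If the series diverges, then almost surely every bounded holomorphic function has the same supremum on $\Lambda$ as on the ball. For $d=1$ the condition is Blaschke's. For $d\ge2$ it differs from the threshold for every $H^p$ with $p<\infty$, and it supplies the case $p=\infty$ missing from the random sampling theorem of Massaneda and Thomas. We obtain the corresponding law in the polydisc when the coordinates tend to the circle at polynomially related rates. We also give a Schatten class criterion for independent random vectors to form a Bessel system, which proves a conjecture of Chalmoukis, Dayan and Lamberti on random Carleson sequences for Dirichlet-type spaces.
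\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the unit ball $\B_d$ or the polydisc $\D^d$, and let $H^\infty(X)$ be the algebra of bounded holomorphic functions on $X$. We call a sequence $Z$ in $X$ a \emph{zero sequence} for a space of holomorphic functions if some member of the space, not identically zero, vanishes on $Z$. At the opposite extreme, $Z$ is \emph{dominating}, or \emph{sampling} for $H^\infty$, if
\begin{equation}\tag{D}
\sup_{z\in Z}|f(z)|=\|f\|_\infty,\qquad f\in H^\infty(X).
\end{equation}
In the unit disc both properties have a geometric description. The zero sequences for $H^\infty$ are those that satisfy Blaschke's condition
\begin{equation}\label{eq:B}\tag{B}
\sum_n(1-|z_n|)<\infty.
\end{equation}
By a theorem of Brown, Shields and Zeller \cite{BSZ}, a discrete sequence is dominating exactly when almost every point of the circle is a nontangential limit of it.

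Neither description survives when $d\ge2$. In the ball \eqref{eq:B} is still sufficient for a zero sequence, but it is far from necessary, since any number of points can lie on one complex hyperplane. Massaneda and Thomas \cite{MT} proved that the sampling sequences for $H^p(\B_d)$, $p<\infty$, are those whose set of admissible limit points has full measure. They also showed that this set can have measure zero for a dominating sequence. So the distance of the points from the boundary does not decide these questions in general, and one asks what it decides for a typical sequence.

The usual model for this is a \emph{random sequence with prescribed radii}. Let $S$ be the sphere $\partial\B_d$ or the torus $\T^d$, and let $\sigma$ be its rotation invariant probability measure. Take independent random variables $\xi_1,\xi_2,\dots$ with law $\sigma$, and set
\[
\Lambda=(\lambda_n)_{n\ge1},\qquad \lambda_n:=r_n\xi_n .
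\]
The radii are deterministic. In the ball $r_n\in[0,1)$. In the polydisc $r_n\in[0,1)^d$, and the product is taken coordinatewise. We always assume that $\Lambda$ has no accumulation point in $X$.

Separation, interpolation and the Carleson condition for such sequences were studied in the disc by Cochran \cite{Cochran}, Rudowicz \cite{Rudowicz} and Chalmoukis, Hartmann, Kellay and Wick \cite{CHKW}. In several variables they were studied by Massaneda \cite{Massaneda}, Dayan, Wick and Wu \cite{DWW}, and Chalmoukis, Dayan and Lamberti \cite{CDL}. For random zero sequences in one variable, see LeBlanc \cite{LeBlanc} and Bomash \cite{Bomash} for Bergman spaces, and Bogdan \cite{Bogdan} for the Dirichlet space. The result closest to ours is in \cite{MT}: for $p<\infty$, a random sequence is almost surely sampling for $H^p(\B_d)$ if and only if
\begin{equation}\label{eq:MT}
\sum_n(1-r_n)^d=\infty .
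\end{equation}
That theorem does not cover $p=\infty$. To our knowledge the $0-1$ law for $H^\infty(\B_d)$ has been unknown since then, both for sampling and for zero sequences.

Our main result gives both laws. For $k\in\N=\{0,1,\dots\}$ let
\[
N_k:=\#\{n: 2^{-k-1}<1-r_n\le 2^{-k}\}.
\]

\begin{thm}\label{thm:ball}
Let $\Lambda$ be a random sequence in $\B_d$. Then
\[
\p\big(\Lambda\text{ is a zero sequence for }H^\infty(\B_d)\big)=
\begin{dcases}
1&\text{if }\ \sum_{k}N_k^{1/d}\,2^{-k}<\infty,\\
0&\text{if }\ \sum_{k}N_k^{1/d}\,2^{-k}=\infty.
\end{dcases}
\]
In the second case $\Lambda$ is almost surely dominating.
\end{thm}

The condition has two other forms. Arrange the radii in increasing order and let $\nu(r):=\#\{n:r_n\le r\}$. Then
\begin{equation}\label{eq:lorentz}
\sum_kN_k^{1/d}2^{-k}<\infty\iff\int_0^1\nu(r)^{1/d}\,dr<\infty\iff\sum_n n^{\frac1d-1}(1-r_n)<\infty .
\end{equation}
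Indeed, the integral is comparable to $\sum_k2^{-k}(N_0+\dots+N_k)^{1/d}$, and hence to the first series by subadditivity of $t^{1/d}$. The integral also equals $\sum_n(n^{1/d}-(n-1)^{1/d})(1-r_n)$. Thus the threshold is that $(1-r_n)_n$ belongs to the Lorentz space $\ell^{d,1}$. For $d\ge2$ this space lies strictly between the space $\ell^1$ of \eqref{eq:B} and the space $\ell^d$ of \eqref{eq:MT}. The latter is the threshold for zero sequences when $p<\infty$.

\begin{prop}\label{prop:Hp}
Let $\Lambda$ be a random sequence in $\B_d$ with $\sum_n(1-r_n)^d<\infty$. Then almost surely $\Lambda$ is a zero sequence for $\bigcap_{p<\infty}H^p(\B_d)$.
\end{prop}

For example, let $d\ge2$ and $1-r_n=n^{-1/d}/\log n$ for $n\ge3$. Almost surely one nonzero function belonging to every $H^p$ with $p<\infty$ vanishes on $\Lambda$. Yet almost surely the norm of every bounded holomorphic function can be read off from its values on $\Lambda$.

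In the polydisc the counting function depends on a multi-index. For $m\in\N^d$ put $|m|:=m_1+\dots+m_d$ and
\[
N_m:=\#\{n: 2^{-m_i-1}<1-r_n^i\le2^{-m_i},\ i=1,\dots,d\},\qquad \varepsilon_m:=N_m2^{-|m|}.
\]
A \emph{chain} is a sequence $m^1,m^2,\dots$ of multi-indices that increases strictly in every coordinate.

\begin{thm}\label{thm:poly}
Let $\Lambda$ be a random sequence in $\D^d$.
\begin{enumerate}
\item[(i)] If $\sum_{m\in\N^d}\varepsilon_m^{1/d}<\infty$, then $\Lambda$ is almost surely a zero sequence for $H^\infty(\D^d)$.
\item[(ii)] If $\sum_j\varepsilon_{m^j}^{1/d}=\infty$ for some chain $(m^j)_j$, then $\Lambda$ is almost surely dominating.
\end{enumerate}
\end{thm}

This is a complete $0-1$ law whenever the multi-indices with $N_m>0$ lie in finitely many chains. That is the case if $1-r_n^i\simeq(1-r_n^1)^{\alpha_i}$ for fixed $\alpha_i>0$, since these multi-indices then stay within bounded distance of a ray. Some restriction in (ii) is needed. If all radii but the first equal $1/2$ and $\sum_m\varepsilon_m<\infty$, then a Blaschke product in the first variable vanishes on $\Lambda$. We do not determine the law for arbitrary radii in the polydisc.

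The exponent $1/d$ has a simple explanation. At a given distance from the boundary, the points of $\Lambda$ occupy a fraction $\varepsilon$ of the available positions. A typical boundary region must therefore be enlarged by a factor $\varepsilon^{-1/d}$ before it contains one of them. An analytic disc can be aimed at that point, and the point then has weight about $\varepsilon^{1/d}$ in the Poisson formula on the disc. To prove domination we accumulate these weights over all scales. For the converse we replace Blaschke factors by factors that are close to $1$ outside a small region, at the price of a modulus slightly larger than $1$. Hall's marriage theorem lets us choose the regions so that the excesses have a bounded sum.

Several ingredients have well known relatives. Bounding a function by its averages over analytic discs is the principle behind Poletsky's theory \cite{Poletsky}. Localized peak functions are the main tool in constructions of bounded functions on the ball, such as \cite{HS}. Lemma \ref{lem:tree} is a form of the parking problem on trees \cite{GP}, and it is proved by the standard count of lattice animals. Products of independent factors, as in the proof of Proposition \ref{prop:Hp}, are used in \cite{LeBlanc,Bomash}.

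The last part of the paper concerns Carleson sequences. A sequence $(v_n)_n$ in a Hilbert space is a \emph{Bessel system} if $\sum_n|\langle x,v_n\rangle|^2\le C\|x\|^2$ for all $x$. A sequence of points is a \emph{Carleson sequence} for a reproducing kernel Hilbert space if its normalized kernels form a Bessel system. In \cite{CDL} the almost sure Carleson sequences for $H^2(\D^d)$ are characterized by the bound $N_m\le C2^{(1-\eta)|m|}$ for some $\eta>0$. The sufficiency is a special case of the following theorem, which involves no function theory.

\begin{thm}\label{thm:bessel}
Let $(v_n)_n$ be independent random vectors of norm at most $1$ in a separable Hilbert space $H$. Suppose that
\begin{equation}\label{eq:mean}
\sum_n\E|\langle x,v_n\rangle|^2\le\langle Ax,x\rangle,\qquad x\in H,
\end{equation}
for a positive operator $A$ in some Schatten class $S_p$, $1\le p<\infty$. Then $(v_n)_n$ is almost surely a Bessel system.
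\end{thm}

For $0<a<1$ let $D^a_d$ be the Dirichlet-type space on $\D^d$ with kernel $\prod_i(1-z^i\overline{w^i})^{a-1}$. The next statement was proved in \cite{CHKW} for $d=1$ and in \cite{CDL} for $a>1/2$. The remaining range $0<a\le1/2$ is conjectured in \cite[Section 4.3]{CDL}.

\begin{thm}\label{thm:dirichlet}
Let $0<a<1$ and let $\Lambda$ be a random sequence in $\D^d$. Then
\[
\p\big(\Lambda\text{ is a Carleson sequence for }D^a_d\big)=
\begin{dcases}
1&\text{if }\ \sum_{m\in\N^d}N_m2^{-(1-a)|m|}<\infty,\\
0&\text{otherwise.}
\end{dcases}
\]
\end{thm}

Section \ref{sec:zero} constructs the vanishing functions of Theorem \ref{thm:ball}, Theorem \ref{thm:poly}(i) and Proposition \ref{prop:Hp}. Section \ref{sec:dom} proves the statements on domination. Section \ref{sec:carleson}, which is independent of the other two, proves Theorems \ref{thm:bessel} and \ref{thm:dirichlet}.

\subsection{Notation}\label{sec:notation}
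We write $f\lesssim g$ for $f\le Cg$, and $f\simeq g$ when both $f\lesssim g$ and $g\lesssim f$. In Sections \ref{sec:zero} and \ref{sec:dom} the constants depend only on $d$, unless a subscript says otherwise.

We treat the ball and the polydisc together. For $z\in X$ and $i=1,\dots,d$, put $h_i(z):=1-|z|$ in the ball and $h_i(z):=1-|z^i|$ in the polydisc. The \emph{level} of $z$ is the multi-index $m$ with $2^{-m_i-1}<h_i(z)\le2^{-m_i}$ for all $i$. In the ball only the diagonal levels $m=k\one$ occur, where $\one:=(1,\dots,1)$. In both cases $N_m$ is the number of points of $\Lambda$ of level $m$, and $\varepsilon_m:=N_m2^{-|m|}$.

The diagonal is a chain, and in the ball $\varepsilon_{k\one}^{1/d}=N_k^{1/d}2^{-k}$. So Theorem \ref{thm:ball} consists of statements (i) and (ii) of Theorem \ref{thm:poly} with $\B_d$ in place of $\D^d$. We shall prove (i) and (ii) for both domains.

For a level $m$ and $s\in\N$, let $m^*:=\max_im_i$, and let $m\ominus s$ be the level with coordinates $\max(m_i-s,0)$. For a level $\ell$ and $\zeta,\xi\in S$ set
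\[
\delta_\ell(\zeta,\xi):=\begin{cases}2^{\ell_1}|1-\langle\zeta,\xi\rangle|&\text{in the ball,}\\ \max_i2^{\ell_i}|\zeta^i-\xi^i|&\text{in the polydisc,}\end{cases}
\qquad W_\ell:=(1+\delta_\ell)^{-d-1}.
\]
The function $\sqrt{\delta_\ell}$ is a metric, and
\begin{equation}\label{eq:balls}
\sigma\{\delta_\ell(\cdot,\xi)\le1\}\gtrsim2^{-|\ell|},\qquad\sigma\{\delta_\ell(\cdot,\xi)\le R\}\lesssim R^d\,2^{-|\ell|}\quad(R\ge1).
\end{equation}
For the ball see \cite[Propositions 5.1.2 and 5.1.4]{Rudin}. Summing over dyadic values of $R$ gives
\begin{equation}\label{eq:intW}
\int_SW_\ell(\zeta,\xi)\,d\sigma(\xi)\lesssim2^{-|\ell|}.
\end{equation}

Finally, for each level $\ell$ we fix a partition $\Q_\ell$ of $S$, up to a null set, with these properties:
\begin{itemize}
\item $\Q_0=\{S\}$, and $\Q_\ell$ refines $\Q_{\ell\ominus1}$;
\item every $Q\in\Q_\ell$ has $\delta_\ell$-diameter $\lesssim1$ and measure $\sigma(Q)\simeq2^{-|\ell|}$.
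\end{itemize}
On the torus we take dyadic rectangles. On the sphere we take Christ's dyadic cubes \cite[Theorem 11]{Christ} for the quasi-metric $|1-\langle\zeta,\xi\rangle|$, using for $\ell=k\one$, $k\ge1$, the last generation whose scale is at least $2^{-k}$. The values of $W_\ell(\zeta,\cdot)$ on one $Q\in\Q_\ell$ are comparable, so \eqref{eq:intW} implies
\begin{equation}\label{eq:sumW}
\sum_{Q\in\Q_\ell}\ \sup_{\xi\in Q}W_\ell(\zeta,\xi)\lesssim1,\qquad\zeta\in S .
\end{equation}

\section{Random Zero Sequences}\label{sec:zero}

\subsection{An Assignment Problem on Trees}
If many points are thrown at random on the leaves of a tree, with bounded mean at each leaf, then some leaves are heavily loaded. The next lemma says that the load becomes bounded once points are allowed to move towards the root.

\begin{lem}\label{lem:tree}
Consider a finite rooted tree in which every vertex has at most $B$ children. Place finitely many points independently at random on its vertices, so that the expected number of points at each vertex is at most $A$. Let $M$ be the least integer with the following property: each point can be assigned to a vertex on the path from its position to the root, in such a way that no vertex receives more than $M$ points. Then $\E M\le B+2A+4$.
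\end{lem}

\begin{proof}
Suppose that $M>k$, and apply Hall's marriage theorem with $k$ copies of each vertex. It gives a nonempty set $E$ of points whose paths to the root cover a set $T$ of vertices with $\#E>k\,\#T$. The set $T$ is a subtree containing the root. If $Y_T$ denotes the number of points placed on $T$, then $Y_T>k\,\#T$.

There are at most $2^{Bj}$ subtrees with $j$ vertices that contain the root. Indeed, such a subtree is determined by listing its vertices in breadth-first order and recording which children of each belong to it. For a fixed such $T$, the variable $Y_T$ is a sum of independent Bernoulli variables and has mean at most $Aj$. Hence $\E e^{Y_T}\le e^{(e-1)Aj}\le e^{2Aj}$. For $k\ge B+2A+1$, Markov's inequality now gives
\[
\p(M>k)\le\sum_{j\ge1}e^{(B+2A-k)j}\le2e^{B+2A-k}.
\]
The lemma follows from $\E M=\sum_{k\ge0}\p(M>k)$.
\end{proof}

\subsection{Localized Blaschke Factors}
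We need a factor that vanishes at a given point and whose modulus exceeds $1$ only slightly, mostly in a region around that point. The parameter $s$ below sets the size of the region. A larger region gives a smaller excess.

\begin{lem}\label{lem:factor}
Let $a=r\xi$ be a point of level $m\ne0$, let $0\le s\le m^*$ be an integer, and put $\ell:=m\ominus s$. There is a function $b$, holomorphic near $\overline X$, such that $b(0)=1$, $b(a)=0$ and
\begin{equation}\label{eq:factor}
|b(\zeta)|\le1+C\,2^{-s}\,W_\ell(\zeta,\xi),\qquad\zeta\in S.
\end{equation}
\end{lem}

\begin{proof}
In both domains we take $b:=1-\beta\chi$, where
\[
\beta:=\frac{2h}{1-w+h},\qquad h:=1-w(a).
\]
Here $w$ is a polynomial with $|w|\le1$ on $\overline X$ and $0<w(a)<1$, and $\chi$ is a function with $\chi(0)=0$ and $\chi(a)=1$. Since $\beta(a)=1$, this gives $b(0)=1$ and $b(a)=0$. Since $\operatorname{Re}(1-w)\ge0$, on $\overline X$ we have
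\begin{equation}\label{eq:beta}
|1-\beta|\le1,\qquad|\beta|\le2,\qquad|\beta|\,|1-w|\le2h,\qquad|\beta|\,|w-w(a)|\le2h .
\end{equation}

\emph{The ball.} Let $w(z):=\langle z,\xi\rangle$ and $t:=2^{-\ell_1}$. Then $w(a)=r\ge1/2$ and $h\le2^{-s}t$, while $\delta_\ell(\zeta,\xi)=|1-w(\zeta)|/t$. Set
\[
\chi:=\frac wr\left(\frac{t+h}{t+1-w}\right)^d .
\]
As a function of $w\in\overline\D$, $\chi$ has derivative of modulus $\lesssim1/t$. Therefore $|1-\chi|\lesssim|w-r|/t$, and \eqref{eq:beta} gives
\[
|b|\le|1-\beta|+|\beta|\,|1-\chi|\le1+C\frac ht .
\]
This proves \eqref{eq:factor} where $|1-w|\le t$. Where $|1-w|>t$ we use instead
\[
|b|\le1+|\beta\chi|\le1+C\frac ht\left(\frac t{|1-w|}\right)^{d+1}.
\]

\emph{The polydisc.} After a rotation $\xi=\one$, so that $a=r$. Let $I$ be the set of indices $i$ with $m_i\ge\max(s,1)$. It is nonempty, and $\ell_i=0$ for $i\notin I$. For $i\in I$ put $L_i:=2^{\ell_i}$. Then $r^i\ge1/2$ and $L_i(1-r^i)\le2^{-s}$. With $D_L(u):=\frac1L\sum_{j=1}^Lu^j$, define
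\[
w(z):=\prod_{i\in I}(z^i)^{L_i+1},\qquad g(z):=\prod_{i\in I}D_{L_i}(z^i)^{2d},\qquad\chi:=\frac g{g(a)} .
\]
We have $h\le\sum_{i\in I}(L_i+1)(1-r^i)\le2d\,2^{-s}$. The inequality $r^i\ge4^{-(1-r^i)}$ shows that $w(a)\ge4^{-2d}$. Moreover $w(a)^{2d}\le g(a)\le1$. Hence
\begin{equation}\label{eq:ga}
g(a)\gtrsim1,\qquad0\le1-g(a)\le2dh .
\end{equation}

For $|u|=1$ one has $D_L(u)^2=u^{L+1}|D_L(u)|^2$ and $|D_L(u)|\le\min\{1,2/(L|1-u|)\}$. So on $\T^d$
\[
g=w^d|g|,\qquad|g|\le1,\qquad|g|\lesssim(1+\delta_\ell(\cdot,\xi))^{-2d}\le W_\ell(\cdot,\xi).
\]
Consequently, on $\T^d$,
\[
b=\big(1-\beta|g|\big)+\beta|g|\,\frac{g(a)-w^d}{g(a)} .
\]
The first term is a convex combination of $1$ and $1-\beta$, so its modulus is at most $1$. For the second term, \eqref{eq:beta} and \eqref{eq:ga} give
\[
|\beta|\,|g(a)-w^d|\le|\beta|\,(1-g(a))+d\,|\beta|\,|1-w|\le6dh .
\]
Thus $|b|\le1+Ch|g|$ on $\T^d$, which implies \eqref{eq:factor}.
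\end{proof}

\subsection{Bounded Functions Vanishing on a Random Sequence}

\begin{proof}[Proof of Theorem \ref{thm:poly}(i) and of the first half of Theorem \ref{thm:ball}]
Assume that $\sum_m\varepsilon_m^{1/d}<\infty$. Finitely many points can be taken care of by a polynomial factor. We may therefore discard finitely many levels and assume that $N_0=0$ and $\varepsilon_m\le1$ for all $m$.

Fix a level $m$ with $N_m\ge1$, and let $q\ge0$ be the integer with
\[
2^{-q-1}<\varepsilon_m^{1/d}\le2^{-q}.
\]
Since $\varepsilon_m\ge2^{-|m|}\ge2^{-dm^*}$, we have $q\le m^*$.

Form the tree whose vertices are the pairs $(s,Q)$ with $q\le s\le m^*$ and $Q\in\Q_{m\ominus s}$. Its root is $(m^*,S)$. The children of $(s,Q)$, $s>q$, are the vertices $(s-1,Q')$ with $Q'\subset Q$. Comparing measures shows that each vertex has $\lesssim1$ children. Place each point $\lambda_n$ of level $m$ at the leaf $(q,Q)$ with $\xi_n\in Q$. The expected number of points at a leaf is
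\[
N_m\,\sigma(Q)\lesssim N_m2^{-|m|+dq}=\varepsilon_m2^{dq}\le1 .
\]
By Lemma \ref{lem:tree} there is a random integer $M_m$, with $\E M_m\lesssim1$, for which the following holds. Each point $\lambda_n$ of level $m$ can be assigned to a vertex $(s_n,Q_n)$ with $\xi_n\in Q_n$, and no vertex is used more than $M_m$ times.

Let $b_n$ be the function of Lemma \ref{lem:factor} for $a=\lambda_n$ and $s=s_n$. Let $f_m$ be the product of the $b_n$ over the points of level $m$. Then $f_m(0)=1$, and $f_m$ vanishes at these points. By \eqref{eq:factor} and \eqref{eq:sumW}, for $\zeta\in S$,
\[
\log|f_m(\zeta)|\le CM_m\sum_{s=q}^{m^*}2^{-s}\sum_{Q\in\Q_{m\ominus s}}\sup_{\xi\in Q}W_{m\ominus s}(\zeta,\xi)\le C'M_m\,\varepsilon_m^{1/d}.
\]
The maximum principle extends this bound to $X$.

Now $K:=\sum_mM_m\varepsilon_m^{1/d}$ has finite expectation, so it is almost surely finite. In that case all the products $\prod_{|m|\le j}f_m$ are bounded by $e^{C'K}$ on $X$. By Montel's theorem a subsequence converges locally uniformly. The limit $f$ belongs to $H^\infty(X)$, satisfies $f(0)=1$, and vanishes on $\Lambda$.
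\end{proof}

\subsection{The Hardy Spaces}
For finite $p$ the assignment step is not needed.

\begin{proof}[Proof of Proposition \ref{prop:Hp}]
The hypothesis means that $\sum_m\varepsilon_m<\infty$. As before we may assume that $N_0=0$. Let $m(n)$ be the level of $\lambda_n$, and let $b_n$ be given by Lemma \ref{lem:factor} with $s=0$. On $S$, every finite product of the $b_n$ is bounded in modulus by
\[
G(\zeta):=\prod_n\big(1+CW_{m(n)}(\zeta,\xi_n)\big).
\]
Since $W_m\le1$, we have $(1+CW_m)^p\le1+C_pW_m$. Independence and \eqref{eq:intW} then give
\[
\E\int_SG^p\,d\sigma\le\prod_n\big(1+C_p'2^{-|m(n)|}\big)\le\exp\Big(C_p'\sum_m\varepsilon_m\Big)<\infty .
\]
So almost surely $G\in L^p(\sigma)$ for all integers $p\ge1$, and the products $b_1\cdots b_j$ are bounded in every $H^p$. A locally uniform limit of a subsequence belongs to every $H^p$, equals $1$ at the origin, and vanishes on $\Lambda$.
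\end{proof}

The same proof works in the polydisc, for arbitrary radii with $\sum_m\varepsilon_m<\infty$.

\section{Random Dominating Sequences}\label{sec:dom}

\subsection{A Mean Value Formula}
Given a level $\ell$, let $\varrho_\ell$ be the radius with $h_i(\varrho_\ell\xi)=2^{-\ell_i}$ for all $i$ and all $\xi\in S$. For $0<\theta<2\pi$ let $J(\theta)$ be the least integer with
\[
2^{-J(\theta)}<\frac{1-\cos\theta}9 .
\]
Then $J\ge1$, and $J$ is integrable because its singularities are logarithmic.

The following lemma writes $f(z)$ as an average in which a point $a$, lying $q$ levels deeper than $z$, has weight at least a constant times $2^{-q}$. The rest of the average lies, in the mean, only boundedly many levels deeper than $z$. This second property is what allows us to use all scales at once.

\begin{lem}\label{lem:disc}
Let $\ell$ be a level, $q\in\N$, and $z=\varrho_\ell\xi$ with $\xi\in S$. Let $a=r\eta$ be a point of level $\ell+q\one$ with $\delta_\ell(\eta,\xi)\le1$. Then there are a number $\tau\ge2^{-q}/144$ and continuous maps $\gamma:(0,2\pi)\to X$ and $\omega:(0,2\pi)\to[0,1]$ such that
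\begin{equation}\label{eq:mv}
f(z)=\tau f(a)+\int_0^{2\pi}f(\gamma(\theta))\,\omega(\theta)\,\frac{d\theta}{2\pi},\qquad f\in H^\infty(X),
\end{equation}
and
\begin{equation}\label{eq:depth}
h_i(\gamma(\theta))>2^{-\ell_i-J(\theta)},\qquad i=1,\dots,d.
\end{equation}
In particular, $\omega$ has mean value $1-\tau$.
\end{lem}

\begin{proof}
If $a=z$, take $\tau=1$, $\omega=0$ and $\gamma=z$. Otherwise let $\varphi$ be the standard involutive automorphism of $X$ that exchanges $0$ and $z$. In the ball
\begin{equation}\label{eq:aut}
1-|\varphi(u)|^2=\frac{(1-|z|^2)(1-|u|^2)}{|1-\langle u,z\rangle|^2},
\end{equation}
see \cite[Theorem 2.2.2]{Rudin}. In the polydisc the same identity holds in each coordinate. It gives $|\varphi(u)|\le(|z|+|u|)/(1+|z||u|)$, again coordinatewise in the polydisc. Hence
\begin{equation}\label{eq:heights}
h_i(\varphi(u))\ge\tfrac12\,h_i(z)\,h_i(u).
\end{equation}

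Let $\rho\in(0,1)$ be the norm of $\varphi(a)$, using the Euclidean norm in the ball and the maximum norm in the polydisc. In the ball,
\[
|1-\langle a,z\rangle|\le(1-|a|)+(1-|z|)+|1-\langle\eta,\xi\rangle|\le3\cdot2^{-\ell_1},
\]
and $(1-|z|^2)(1-|a|^2)\ge2^{-2\ell_1-q-1}$. The same two estimates hold in each coordinate of the polydisc, with $\ell_i$ in place of $\ell_1$. In both cases \eqref{eq:aut} yields $1-\rho^2\ge2^{-q}/18$.

Consider the analytic disc
\[
\Gamma(u):=\varphi\left(\frac u{2-u}\,\frac{\varphi(a)}\rho\right).
\]
It maps $\overline\D\setminus\{1\}$ continuously into $X$. We have $\Gamma(0)=z$, and $\Gamma(x)=a$ for $x:=2\rho/(1+\rho)$. Put $\gamma(\theta):=\Gamma(e^{i\theta})$. Since
\[
1-\left|\frac{e^{i\theta}}{2-e^{i\theta}}\right|\ge\frac12\cdot\frac{4-4\cos\theta}{5-4\cos\theta}\ge\frac29(1-\cos\theta),
\]
inequality \eqref{eq:depth} follows from \eqref{eq:heights}.

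The Poisson kernel $P_x(\theta)=(1-x^2)/|e^{i\theta}-x|^2$ is at most $1/\tau$, where
\[
\tau:=\frac{1-x}{1+x}=\frac{1-\rho}{1+3\rho}\ge\frac{1-\rho^2}8\ge\frac{2^{-q}}{144}.
\]
So $\omega:=1-\tau P_x$ takes values in $[0,1]$. Apply the Poisson formula to the bounded function $f\circ\Gamma$ at $0$ and at $x$, and subtract $\tau$ times the second identity from the first. The result is \eqref{eq:mv}. The last assertion is the case $f=1$.
\end{proof}

\subsection{Averaged Extremal Functions}

\begin{proof}[Proof of Theorem \ref{thm:poly}(ii) and of the second half of Theorem \ref{thm:ball}]
Let $(m^j)_{j\ge1}$ be a chain with $\sum_j\varepsilon_{m^j}^{1/d}=\infty$. After removing the empty levels we may assume that $\varepsilon_{m^j}>0$ for all $j$.

\medskip\noindent\textbf{Choice of the scales.}
Let $q_j$ be the least element of $\N$ with $2^{-q_j}\le\varepsilon_{m^j}^{1/d}$. Then $2^{-q_j}\ge\frac12\min\{1,\varepsilon_{m^j}^{1/d}\}$, so $\sum_j2^{-q_j}=\infty$.

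Call $j$ a \emph{record} if $j-q_j>i-q_i$ for all $i<j$. If $i$ is the last record not exceeding $j$, then $i-q_i\ge j-q_j$, that is, $2^{-q_j}\le2^{-q_i}2^{-(j-i)}$. Hence $\sum_j2^{-q_j}$ is at most twice the same sum taken over the records, and the latter diverges too. If $i<j$ are records, then coordinatewise
\[
(m^j-q_j\one)-(m^i-q_i\one)\ge\big((j-q_j)-(i-q_i)\big)\one\ge\one .
\]
We keep only the records, drop finitely many of them, and relabel. This produces levels $m^k$ and $\ell^k:=m^k-q_k\one\ge\one$, for $k\ge1$, such that
\begin{equation}\label{eq:scales}
\ell^{k+1}\ge\ell^k+\one,\qquad N_{m^k}\,2^{-|\ell^k|}\ge1,\qquad\sum_k2^{-q_k}=\infty .
\end{equation}
Let $\Lambda_k$ be the set of points of $\Lambda$ of level $m^k$.

\medskip\noindent\textbf{The extremal functions.}
For $z\in X$ define
\[
F_k(z):=\sup\Big\{|f(z)|-\tfrac12\ :\ \|f\|_\infty\le1,\ \ |f|\le\tfrac12\text{ on }\textstyle\bigcup_{j\ge k}\Lambda_j\Big\}.
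\]
Then $0\le F_k\le F_{k+1}\le\frac12$, and $F_{k+1}$ is independent of $\Lambda_k$. By Montel's theorem $F_k$ is upper semicontinuous jointly in $z$ and $(\xi_n)_n$, with the product topology. In particular it is jointly measurable. By rotation invariance the number
\[
y_k:=\E F_k(\varrho_{\ell^k}\xi)
\]
does not depend on $\xi\in S$.

Suppose that $k\le j$, and that $u\in X$ is a deterministic point with $h_i(u)>2^{-\ell^j_i}$ for all $i$. The Poisson kernel of the ball or polydisc of radius $\varrho_{\ell^j}$ gives a probability measure $\mu_u$ on $S$ such that $|f(u)|\le\int|f(\varrho_{\ell^j}\zeta)|\,d\mu_u(\zeta)$ for every holomorphic $f$. Therefore $F_k(u)\le\int F_j(\varrho_{\ell^j}\zeta)\,d\mu_u(\zeta)$. Taking expectations,
\begin{equation}\label{eq:mono}
\E F_k(u)\le y_j .
\end{equation}
In particular $(y_k)_k$ is nondecreasing.

\medskip\noindent\textbf{The gain at one scale.}
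Fix $k$ and $\xi\in S$, and let $z:=\varrho_{\ell^k}\xi$. Put
\[
Y_k:=\int_0^{2\pi}y_{k+J(\theta)}\,\frac{d\theta}{2\pi}.
\]
We freeze the points of $\Lambda_k$ and write $\E'$ for the expectation over all the other points. Whatever $\Lambda_k$ is, \eqref{eq:mono} gives
\begin{equation}\label{eq:bad}
\E'F_k(z)\le\E F_{k+1}(z)\le y_{k+1}\le Y_k .
\end{equation}

Let $\Omega_k$ be the event that some point $a=r_n\xi_n$ of $\Lambda_k$ has $\delta_{\ell^k}(\xi_n,\xi)\le1$. By \eqref{eq:balls} and \eqref{eq:scales},
\[
\p(\Omega_k)\ge1-\big(1-c\,2^{-|\ell^k|}\big)^{N_{m^k}}\ge1-e^{-c}.
\]
If the frozen points lie in $\Omega_k$, apply Lemma \ref{lem:disc} to $z$ and such a point $a$. The resulting $\tau$, $\gamma$ and $\omega$ depend only on $\Lambda_k$. Every $f$ that competes in the definition of $F_k$ has $|f(a)|\le\frac12$, and it also competes for $F_{k+1}$. The weights in \eqref{eq:mv} have total mass one, so
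\[
F_k(z)\le\int_0^{2\pi}F_{k+1}(\gamma(\theta))\,\omega(\theta)\,\frac{d\theta}{2\pi}.
\]
By \eqref{eq:scales} we have $\ell^{k+J}\ge\ell^k+J\one$. Hence \eqref{eq:depth} and \eqref{eq:mono} give $\E'F_{k+1}(\gamma(\theta))\le y_{k+J(\theta)}$. Since $1-\omega$ is nonnegative with mean $\tau$, and $y_{k+J(\theta)}\ge y_k$, we obtain
\begin{equation}\label{eq:good}
\E'F_k(z)\le\int_0^{2\pi}y_{k+J(\theta)}\,\omega(\theta)\,\frac{d\theta}{2\pi}\le Y_k-\tau y_k\le Y_k-\frac{2^{-q_k}}{144}\,y_k .
\end{equation}
Now average over $\Lambda_k$, using \eqref{eq:good} on $\Omega_k$ and \eqref{eq:bad} on its complement. This gives
\begin{equation}\label{eq:rec}
2^{-q_k}\,y_k\lesssim Y_k-y_k .
\end{equation}

\medskip\noindent\textbf{Summation over the scales.}
The sequence $(y_k)_k$ is nondecreasing with values in $[0,\frac12]$. By telescoping, $\sum_k(y_{k+j}-y_k)\le j/2$ for each $j\ge1$. So \eqref{eq:rec} implies
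\[
\sum_k2^{-q_k}y_k\lesssim\int_0^{2\pi}\sum_k\big(y_{k+J(\theta)}-y_k\big)\frac{d\theta}{2\pi}\le\frac12\int_0^{2\pi}J(\theta)\,\frac{d\theta}{2\pi}<\infty .
\]
Since $\sum_k2^{-q_k}=\infty$ and $(y_k)_k$ is nondecreasing, every $y_k$ is zero. By \eqref{eq:mono}, $\E F_1(u)=0$ for each $u\in X$.

Almost surely, then, $F_1$ vanishes on a fixed countable dense subset of $X$. On this event, every $f$ with $\|f\|_\infty\le1$ and $\sup_\Lambda|f|\le\frac12$ satisfies $\|f\|_\infty\le\frac12$. If some $f$ had $\sup_\Lambda|f|<\|f\|_\infty=1$, a high power of $f$ would contradict this. Thus $\Lambda$ is dominating, and in particular it is not a zero sequence.
\end{proof}

\section{Random Carleson Sequences}\label{sec:carleson}

\subsection{Random Bessel Systems}
As in \cite{CDL}, the probabilistic input is the matrix Chernoff inequality. We write $uu^*$ for the operator $x\mapsto\langle x,u\rangle u$.

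\begin{thm}[{Tropp \cite[Theorem 1.1]{Tropp}}]\label{thm:tropp}
Let $(u_n)_n$ be independent random vectors of norm at most $1$ in $\C^L$, and suppose that $\|\sum_n\E u_nu_n^*\|\le\mu$. Then
\[
\p\Big(\Big\|\sum_nu_nu_n^*\Big\|>t\Big)\le L\left(\frac{e\mu}t\right)^t,\qquad t>0.
\]
\end{thm}

The result is stated in \cite{Tropp} for finite sums. The infinite case follows by monotone convergence.

We apply it on blocks of doubly exponential size. Such blocks are used in \cite{CDL}, and for Gaussian matrices in \cite{vH}. Here the blocks are spectral subspaces of $A$, and each vector is renormalized inside each block. This removes the need for any off-diagonal estimate.

\begin{proof}[Proof of Theorem \ref{thm:bessel}]
By \eqref{eq:mean} and separability, almost surely all the $v_n$ are orthogonal to $\ker A$. Let $e_1,e_2,\dots$ be an orthonormal basis of $(\ker A)^\perp$ made of eigenvectors of $A$, with eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$. Then $\alpha_l\le\|A\|_{S_p}\,l^{-1/p}$.

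Let $P_0$ be the orthogonal projection onto the span of the $e_l$ with $l<4$. For $j\ge1$ let $P_j$ be the projection onto the span of the $e_l$ with $2^{2^j}\le l<2^{2^{j+1}}$. Define
\[
u_{n,j}:=\frac{P_jv_n}{\big(\|P_jv_n\|^2+2^{-j}\big)^{1/2}},\qquad T_j:=\sum_nu_{n,j}u_{n,j}^* .
\]
For fixed $j$ the vectors $u_{n,j}$ are independent and have norm at most $1$. By \eqref{eq:mean}, $\E T_j\le2^jP_jAP_j$. In particular each $T_j$ has finite trace almost surely. For $j\ge1$ we also get $\|\E T_j\|\le2^j\|A\|_{S_p}2^{-2^j/p}$. Theorem \ref{thm:tropp} with $t=4p$ yields
\[
\p(\|T_j\|>4p)\le2^{2^{j+1}}\Big(2^j\|A\|_{S_p}2^{-2^j/p}\Big)^{4p}=\big(2^j\|A\|_{S_p}\big)^{4p}\,2^{-2^{j+1}}.
\]
These probabilities are summable. By the Borel--Cantelli lemma, $K:=\sup_j\|T_j\|$ is almost surely finite.

Let $(c_n)_n$ be a finitely supported sequence of scalars. The bound $\|T_j\|\le K$ means that $\|\sum_nc_n'u_{n,j}\|^2\le K\sum_n|c_n'|^2$ for all scalars $c_n'$. Hence
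\[
\Big\|\sum_nc_nP_jv_n\Big\|^2\le K\sum_n|c_n|^2\big(\|P_jv_n\|^2+2^{-j}\big).
\]
Summing over $j\ge0$ gives $\|\sum_nc_nv_n\|^2\le3K\sum_n|c_n|^2$. By duality, $(v_n)_n$ is a Bessel system.
\end{proof}

\subsection{Dirichlet-Type Spaces on the Polydisc}

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
Write the kernel as $k_w(z)=\sum_{l\in\N^d}c_l\,z^l\overline w^l$, where $c_l\simeq_{a,d}\prod_i(1+l_i)^{-a}$. A function $f=\sum_lf_lz^l$ has $\|f\|^2=\sum_l|f_l|^2/c_l$. The quantity
\[
\kappa:=\sum_n\|k_{\lambda_n}\|^{-2}\simeq_{a,d}\sum_mN_m2^{-(1-a)|m|}
\]
is deterministic. If $\kappa=\infty$, the Bessel inequality fails for $f=1$, whatever the directions are.

Suppose that $\kappa<\infty$, and let $v_n:=k_{\lambda_n}/\|k_{\lambda_n}\|$. Since $\E|f(\lambda_n)|^2=\sum_l|f_l|^2r_n^{2l}$,
\[
\sum_n\E|\langle f,v_n\rangle|^2\le\kappa\sum_l|f_l|^2=\langle Af,f\rangle,
\]
where $A$ is the diagonal operator given by $Az^l=\kappa c_lz^l$. We have $\sum_lc_l^p<\infty$ for $p>1/a$, so Theorem \ref{thm:bessel} applies.
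\end{proof}

\begin{rem}
The sufficiency half of \cite[Theorem 1.1]{CDL} follows in the same way. For the normalized Szeg\H o kernels of $\D^d$, the operator $\sum_n\E v_nv_n^*$ is diagonal in the monomial basis. If $N_m\le C2^{(1-\eta)|m|}$, its eigenvalues satisfy
\[
\alpha_l=\sum_n\prod_{i=1}^d\big(1-(r_n^i)^2\big)(r_n^i)^{2l_i}\lesssim\prod_{i=1}^d\sum_{k\ge0}2^{-\eta k}e^{-l_i2^{-k}}\lesssim_\eta\prod_{i=1}^d(1+l_i)^{-\eta}.
\]
So this operator belongs to $S_p$ for all $p>1/\eta$.
\end{rem}

\end{document}
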